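\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage{amssymb,amsthm,amsmath}

\theoremstyle{plain}
\newtheorem*{theoremnonum}{Theorem}
\newtheorem*{corollarynonum}{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\len}{length}
\DeclareMathOperator{\Supp}{Supp}
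\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\rk}{rk}

\title{Subadjunction and the arithmetic genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $Z$ be a component of the non-klt locus of an effective nef $\Q$-divisor $\Delta$ on a smooth complex projective variety. Eisenstein's inversion of subadjunction bounds Kawamata's different on the normalization of $Z$ from below by the conductor. We bound its degree by the $\delta$-invariant: if $\theta^{-1}\Delta$ is log canonical on a punctured neighborhood of the generic point of $Z$, then the degree of the different is at least $2(1-\theta)\delta$. For a component of a base locus one can let $\theta$ tend to $0$. Subadjunction then holds with the arithmetic genus in place of the geometric genus, with no Gorenstein hypothesis and with equality for complete intersections. The inequality extends to non-reduced curves, and this gives a sharp form of Reider's theorem in every dimension when the base locus is a curve. The proof combines Frobenius powers, Gorenstein duality and log canonical modifications.
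\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth projective variety over $\C$ and let $Z\subseteq X$ be an integral curve, with normalization $\nu:Z^\nu\to Z$. Its arithmetic and geometric genera differ by $\delta=\len(\nu_*\cO_{Z^\nu}/\cO_Z)$. If $Z$ is a complete intersection of divisors with sum $\Delta$, the adjunction formula reads
\[(K_X+\Delta)\cdot Z=2p_a(Z)-2=\deg K_{Z^\nu}+2\delta .\]
Subadjunction replaces the complete intersection by a log canonical center $Z$ of an effective $\Q$-divisor $\Delta$, and studies the class
\[D_Z=\nu^*(K_X+\Delta)-K_{Z^\nu}.\]
Up to an arbitrarily small ample term, this is the class of Kawamata's different \cite{Kawamata}. The question of this paper is how much of the term $2\delta$ survives in $D_Z$.

Minimal centers of log canonical pairs are normal, so the question does not arise in the usual approach to global generation of adjoint bundles. It does arise when one tries to separate tangent vectors or longer subschemes. The pair is then not log canonical at the point under study, and the centers through that point can be very singular. Whether a line bundle separates subschemes of such a curve is governed by its arithmetic genus.

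Eisenstein \cite{Eisenstein} proved that, for a generically exceptional center, the multiplier ideal of a generic Kawamata different lies in the conductor of $\nu$. For a curve this says that $\deg D_Z$ is at least the colength of the conductor in $\cO_{Z^\nu}$. That colength equals $2\delta$ exactly when $Z$ is Gorenstein, and otherwise it can be little more than half of $2\delta$. At a point that looks like the $n$ coordinate axes in $\C^n$ it is $n$, whereas $2\delta=2n-2$.

We show that the missing half is controlled by how well $Z$ is isolated. Call $\Delta$ \emph{$\theta$-isolated along $Z$}, for a rational number $0<\theta<1$, if $(X,\theta^{-1}\Delta)$ is log canonical on $U\setminus Z$ for some neighborhood $U$ of the generic point of $Z$. Such a $\theta$ exists whenever $Z$ is a component of the non-klt locus. Nothing is required at the singular points of $Z$. If $\dim Z=d$, let $\delta_Z$ be the $(d-1)$-cycle of the sheaf $\nu_*\cO_{Z^\nu}/\cO_Z$.

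\begin{theoremnonum}[Theorem \ref{main}]
Let $X$ be a smooth complex projective variety and let $Z\subseteq X$ be a subvariety of dimension $d\geq1$ and codimension at least $2$. Let $\Delta$ be an effective $\Q$-divisor whose restriction to $Z$ is nef. Suppose that $(X,\Delta)$ is not klt at the generic point of $Z$ and that $\Delta$ is $\theta$-isolated along $Z$. Then, for every ample divisor $H$ on $X$,
\[\bigl(\nu^*(K_X+\Delta)-K_{Z^\nu}\bigr)\cdot H^{d-1}\ \geq\ 2(1-\theta)\,\delta_Z\cdot H^{d-1}.\]
\end{theoremnonum}

We deduce this from Theorem \ref{curves}, which allows reducible and non-reduced curves. Example \ref{hesse} shows that the term in $\theta$ cannot be dropped from that statement.

The proof has two parts. Suppose first that the curve $Z$ is a component of the zero scheme of an ideal $\fa$. After reduction modulo $p$, the Euler characteristic of $\cO_X/\cI_Z^{[q]}$ grows like $\frac12(K_X\cdot Z-2p_a(Z)+2)\,q^{\dim X}$. We filter this sheaf by the powers of $\fa$. The log canonical threshold bounds the length of the filtration, and Gorenstein duality at the generic point shows that its average level is at most half its length. This gives the genus bound. For a general $\Delta$ there is no such ideal, and we obtain one from the log canonical modification of $\theta^{-1}\Delta$. Semipositivity bounds the negativity of this ideal in terms of $D_Z$ itself, which accounts for the factor $1-\theta$.

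For a center of a linear system the factor disappears.

\begin{corollarynonum}[Corollary \ref{mobile}]
Let $A$ be a nef line bundle and let $\fa$ be the base ideal of a subsystem of $|A|$. Let $Z$ be a component of its base locus, of dimension $d\geq1$ and codimension at least $2$, and let $c$ be the log canonical threshold of $\fa$ at the generic point of $Z$. Then
\[\bigl(\nu^*(K_X+cA)-K_{Z^\nu}\bigr)\cdot H^{d-1}\ \geq\ 2\,\delta_Z\cdot H^{d-1}.\]
\end{corollarynonum}

Equality holds for complete intersections. The non-reduced version gives the following counterpart of Reider's inequality $(L-W)\cdot W\leq\len\xi$ on surfaces \cite{Reider}.

\begin{corollarynonum}[Corollary \ref{reider}]
Let $A$ and $\fa$ be as above, with base locus of dimension at most one. Let $\xi$ be a finite subscheme and let $c>0$ be a rational number with $\cJ(\fa^c)\subseteq\cI_\xi$. Let $L$ be a line bundle such that $L-cA$ is nef and big. If $K_X+L$ does not separate $\xi$, then there is a curve $W$ with
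\[(L-cA)\cdot W\leq\len(\xi\cap W).\]
\end{corollarynonum}

The motivation for this work is Fujita's very ampleness conjecture, and we fall short of it. The freeness conjecture was recently proved in \cite{OpenAI}, following Han's linear bound \cite{Han}. We obtain a linear bound for separating tangent vectors only when the relevant base locus is at most a curve (Corollary \ref{fujita}). We do not obtain an unconditional bound depending only on the dimension.

The closest earlier result is the conductor theorem of \cite{Eisenstein}. Adjunction on arbitrary log canonical centers is developed in \cite{Hacon} and \cite{FH}. Han \cite{Han} bounds the first normal Hilbert coefficient of a minimal center at a log canonical point, where the center is normal. If $\fa$ defines $Z$ generically, so that $c$ is the codimension of $Z$, then Corollary \ref{mobile} follows from linkage \cite{PS}; see \cite{dFE} for the use of linkage with multiplier ideals. The techniques we combine have the following sources. Isolating a Chern character by iterating Frobenius is classical in local algebra \cite{Roberts}, and is applied to semipositive sheaves in \cite{Sun}. Lemma \ref{trace} is the easy half of the comparison between test ideals and multiplier ideals \cite{HY,BMS}. Log canonical modifications are used for inversion of adjunction in \cite{OX}. The duality argument in Lemma \ref{adjunction} is due to Catanese, Franciosi, Hulek and Reid \cite{CFHR}.

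The ground field is $\C$, except where positive characteristic is specified in Section 3.

\section{Isolated centers and the delta cycle}

Throughout, $X$ is a smooth projective variety of dimension $n\geq2$. We write $a(v)$ for the log discrepancy over $X$ of a divisorial valuation $v$. At a point $\eta$ of the scheme $X$, the multiplier ideal $\cJ(\Delta)$ consists of the germs $g$ such that
\begin{equation}\label{valuative}
v(g)+a(v)>v(\Delta)
\end{equation}
for all divisorial $v$ whose closed center contains $\eta$. The ideal $\cJ(\fa^c)$ has the same description with $c\,v(\fa)$ on the right. See \cite[Chapter 9]{Lazarsfeld}.

\begin{definition}
A \emph{curve} is a nonempty projective scheme $W$ of pure dimension one without embedded points. We denote its integral components by $Z_i$ and their generic points by $\eta_i$. For a coherent sheaf $\cG$ supported on $W$, let $\ell_i(\cG)$ be the length of $\cG_{\eta_i}$. We put
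\[m_i=\ell_i(\cO_W),\qquad D\cdot W=\sum m_i\,D\cdot Z_i,\qquad p_a(W)=1-\chi(\cO_W).\]
The curve is \emph{generically Gorenstein} if all the rings $\cO_{W,\eta_i}$ are Gorenstein.
\end{definition}

Every reduced curve is generically Gorenstein. For a vector bundle $\cE$ and a sheaf $\cG$ as above, Riemann--Roch gives
\begin{equation}\label{RR}
\chi(\cG\otimes\cE)=\rk(\cE)\,\chi(\cG)+\sum_i\ell_i(\cG)\deg(\cE|_{Z_i}).
\end{equation}

\begin{definition}
Let $Z$ be a variety of dimension $d\geq1$ with normalization $\nu:Z^\nu\to Z$. Its \emph{delta cycle} is
\[\delta_Z=\sum_P\len_{\cO_{Z,P}}(\nu_*\cO_{Z^\nu}/\cO_Z)_P\,[P],\]
where $P$ runs over the subvarieties of dimension $d-1$.
\end{definition}

For an integral curve we have $2p_a(Z)-2=\deg K_{Z^\nu}+2\deg\delta_Z$.

\begin{definition}
Let $W\subseteq X$ be a closed subscheme and let $0<\theta<1$ be rational. An effective $\Q$-divisor $\Delta$ is \emph{$\theta$-isolated along $W$} if there is an open set $U$, containing the generic points of $W$, such that $(X,\theta^{-1}\Delta)$ is log canonical on $U\setminus W$.
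\end{definition}

\begin{example}
If $Z$ is an irreducible component of the non-klt locus of $(X,\Delta)$, then $\Delta$ is $\theta$-isolated along $Z$ for all $\theta$ close to $1$. Take for $U$ the complement of the other components and use a log resolution.
\end{example}

\begin{example}\label{general}
Let $Z$ be a component of the base locus of a linear system with base ideal $\fa$, and let $c>0$ be rational. For $N>c$ choose general members $D_1,\dots,D_N$ and put $\Delta=\frac cN\sum D_j$. By Bertini's theorem, $\sum D_j$ has simple normal crossings outside the base locus. Hence $\Delta$ is $(c/N)$-isolated along $Z$. Moreover $v(\Delta)\geq c\,v(\fa)$ for every $v$.
\end{example}

The next lemma is the source of the factor $2$ in our results.

\begin{lemma}\label{average}
Let $S$ be an Artinian Gorenstein local ring and let $\fa\subseteq S$ be an ideal with $\fa^N=0$, where $N\geq1$. Then
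\[\sum_{s=0}^{N-1}s\,\len(\fa^s/\fa^{s+1})\leq\frac{N-1}{2}\len S.\]
\end{lemma}

\begin{proof}
The left side equals $\sum_{s=1}^{N-1}\len\fa^s$. The annihilator of $\fa^s$ has length $\len S-\len\fa^s$ by duality, and it contains $\fa^{N-s}$. So $\len\fa^s+\len\fa^{N-s}\leq\len S$. Sum over $1\leq s\leq N-1$.
\end{proof}

\section{Frobenius powers and the genus of a base curve}

In the two lemmas below, the ground field is algebraically closed of characteristic $p>0$. We write $q=p^e$ and let $\Phi:X\to X$ be the $e$-th power of the absolute Frobenius. It is finite and flat of degree $q^n$. For an ideal $\cI$ we have $\Phi^*(\cO_X/\cI)=\cO_X/\cI^{[q]}$, where $\cI^{[q]}$ is generated by the $q$-th powers of the local sections of $\cI$.

\begin{lemma}\label{frob}
Let $W\subseteq X$ be a curve and put $\cA=\cO_X/\cI_W^{[q]}$. Then $\ell_i(\cA)=m_iq^{n-1}$ and
\[\chi(\cA)=q^n\chi(\cO_W)+\tfrac12(q^n-q^{n-1})\,K_X\cdot W.\]
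If $W$ is generically Gorenstein, then the rings $\cA_{\eta_i}$ are Gorenstein.
\end{lemma}

\begin{proof}
The ring $\cO_{X,\eta_i}$ is regular of dimension $n-1$. Over it, $\Phi^*$ is exact, multiplies lengths by $q^{n-1}$, and takes minimal free resolutions to minimal free resolutions. This proves the first and last assertions.

Let $\cE=\Phi_*\cO_X$, a vector bundle of rank $q^n$. Duality for $\Phi$ gives $\cE^\vee\cong\Phi_*\omega_X\otimes\omega_X^{-1}$, and $\det\Phi_*\omega_X\cong\det\cE\otimes\Nm(\omega_X)$. Since $\Nm(\omega_X)^q=\Nm(\Phi^*\omega_X)=\omega_X^{q^n}$, we get
\[-c_1(\cE)\equiv c_1(\cE)+q^{n-1}K_X-q^nK_X.\]
Thus $c_1(\cE)\equiv\frac12(q^n-q^{n-1})K_X$. The ground field is perfect, so $\chi(\cA)=\chi(\Phi_*\Phi^*\cO_W)=\chi(\cO_W\otimes\cE)$. Now apply (\ref{RR}).
\end{proof}

\begin{lemma}\label{trace}
Let $\pi:X'\to X$ be a projective birational morphism with $X'$ smooth, and let $\fa$ be an ideal with $\fa\cO_{X'}=\cO_{X'}(-G)$. For $c>0$ define an ideal $\cJ$ by $\cJ\omega_X=\pi_*\omega_{X'}(-\lfloor cG\rfloor)$. Then $\fa^{\lceil cq\rceil}\subseteq\cJ^{[q]}$.
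\end{lemma}

\begin{proof}
Work in a local ring $\cO$ of $X$ and let $\omega$ generate $\omega_X$ there. The trace maps $\Tr:\Phi_*\omega_X\to\omega_X$ and $\Phi_*\omega_{X'}\to\omega_{X'}$ agree on rational forms. If $g\in\fa^{\lceil cq\rceil}$ and $u\in\cO$, then $ug\omega$ is a section of $\omega_{X'}(-q\lfloor cG\rfloor)$. By linearity of the trace, $\Tr(ug\omega)$ is a section of $\omega_{X'}(-\lfloor cG\rfloor)$, so it lies in $\cJ\omega$.

By duality, every $\cO$-linear map $\Phi_*\cO\to\cO$ has the form $h\mapsto\Tr(uh\omega)/\omega$. Hence the coordinates of $g$ in a basis of the free module $\Phi_*\cO$ lie in $\cJ$. This means that $g\in\cJ^{[q]}$.
\end{proof}

We return to characteristic zero.

\begin{theorem}\label{ideal}
Let $\fa\subseteq\cO_X$ be a nonzero ideal, with blow-up $\mu:Y\to X$ and $\fa\cO_Y=\cO_Y(-F)$. Let $W\subseteq X$ be a generically Gorenstein curve whose components $Z_i$ are irreducible components of the zero locus of $\fa$. Suppose that $c>0$ and $\lambda_i\geq0$ satisfy:
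\begin{enumerate}
\item $\cJ(\fa^c)\subseteq\cI_W$ at each $\eta_i$;
\item $F\cdot C\leq\lambda_i\deg(C/Z_i)$ for every integral curve $C\subseteq Y$ with $\mu(C)=Z_i$.
\end{enumerate}
Then
\[2p_a(W)-2\leq K_X\cdot W+c\sum_i m_i\lambda_i.\]
\end{theorem}

\begin{proof}
Fix rational numbers $\lambda_i'>\lambda_i$. It suffices to prove the inequality with $\lambda'_i$ in place of $\lambda_i$.

\emph{Step 1: an ample class.} Let $V$ be the curve with the same support as $W$ whose ideal agrees with $\fa$ at each $\eta_i$. Choose a point of $Z_i$ at which $V_{\mathrm{red}}$ is smooth. A lift of a uniformizer there defines a Cartier divisor $P_i$ on $V$, of degree one on $Z_i$ and zero on the other components. Put $\Lambda=\sum\lambda_i'P_i$ and consider
\[\rho:\ Y\times_XV=\Proj\bigoplus_{s\geq0}\fa^s\otimes\cO_V\longrightarrow V.\]
The bundle $\cO(1)$ is the restriction of $\cO_Y(-F)$ and is $\rho$-ample. By (2), the class $\cO(1)+\rho^*\sum\lambda_iP_i$ is nef. For $M\gg0$ the class $\cO(1)+M\rho^*\sum P_i$ is ample. Now $\cO(1)+\rho^*\Lambda$ is the sum of a nontrivial convex combination of these two classes and a nef class pulled back from $V$. So it is ample. Fix an integer $b>0$ such that $b\Lambda$ is integral.

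\emph{Step 2: reduction modulo $p$.} Spread out all of these data, together with a log resolution of $\fa$, over a finitely generated $\Z$-subalgebra $R\subseteq\C$. After localizing $R$, the following hold on the fiber over any geometric closed point. The varieties $X$ and its resolution remain smooth, and the reduction of $\cJ(\fa^c)$ is the ideal $\cJ$ of Lemma \ref{trace}. The $Z_i$ remain distinct and integral. The scheme $W$ remains a generically Gorenstein curve, with the same numbers $m_i$, $\chi(\cO_W)$ and $K_X\cdot W$. At each $\eta_i$ we still have $\cJ\subseteq\cI_W$ and $\cI_V=\fa$. The $P_i$ have the same degrees, and $\cO(1)+\rho^*\Lambda$ remains ample.

Fix one such fiber and keep the same notation for it. Let $\bigoplus\cR_s$ be the reduction of the graded algebra in Step 1, so that $\cR_s$ surjects onto $\fa^s\otimes\cO_V$. Put $\Lambda_s=\lfloor s/b\rfloor b\Lambda$. For $s\gg0$ we have $\rho_*\cO(s)=\cR_s$ and $R^j\rho_*\cO(s)=0$ for $j>0$. Serre vanishing, applied to each residue class of $s$ modulo $b$, gives $H^1(V,\cR_s(\Lambda_s))=0$ for $s\gg0$. Hence
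\[\gamma=\sum_{s\geq0}h^1(V,\cR_s(\Lambda_s))\]
is finite.

\emph{Step 3: the filtration.} Let $q=p^e$, $N=\lceil cq\rceil$ and $\cA=\cO_X/\cI_W^{[q]}$. By Lemma \ref{trace}, the sheaf $\fa^N\cA$ vanishes at each $\eta_i$, so it has finite length. Let $\cQ_s$ be the quotient of $\fa^s\cA/\fa^{s+1}\cA$ by its largest subsheaf of finite length. Sheaves of finite length have nonnegative Euler characteristic, so
\[\chi(\cA)\geq\sum_{s=0}^{N-1}\chi(\cQ_s).\]

The sheaf $\cI_V\cQ_s$ vanishes at each $\eta_i$ and is therefore zero. Thus $\cQ_s$ is an $\cO_V$-module and a quotient of $\cR_s$. Since $\dim V=1$, we have $h^1(\cQ_s(\Lambda_s))\leq h^1(\cR_s(\Lambda_s))$. By (\ref{RR}),
\[\chi(\cQ_s)\geq-h^1(\cR_s(\Lambda_s))-s\sum_i\lambda_i'\,\ell_i(\cQ_s).\]

By Lemma \ref{frob}, the ring $\cA_{\eta_i}$ is Gorenstein of length $m_iq^{n-1}$. Lemma \ref{average} and the inequality $N-1<cq$ give
\[\sum_{s=0}^{N-1}s\,\ell_i(\cQ_s)\leq\tfrac12\,c\,m_iq^n.\]
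Combining the last three displays with Lemma \ref{frob}, we obtain
\[q^n\chi(\cO_W)+\tfrac12(q^n-q^{n-1})K_X\cdot W\ \geq\ -\gamma-\tfrac12\,c\,q^n\sum_im_i\lambda_i'.\]
The number $\gamma$ does not depend on $e$. Divide by $q^n/2$ and let $e$ tend to infinity.
\end{proof}

If $\fa\otimes A$ is globally generated for a nef line bundle $A$, then $\mu^*A-F$ is nef and we can take $\lambda_i=A\cdot Z_i$. The conclusion becomes
\begin{equation}\label{basecurve}
2p_a(W)-2\leq(K_X+cA)\cdot W.
\end{equation}

\section{Subadjunction with the arithmetic genus}

We now state the main theorem and the statement about curves from which it follows.

\begin{theorem}\label{main}
Let $Z\subseteq X$ be a subvariety of dimension $d\geq1$ and codimension at least $2$, with normalization $\nu:Z^\nu\to Z$. Let $\Delta$ be an effective $\Q$-divisor whose restriction to $Z$ is nef. Suppose that $(X,\Delta)$ is not klt at the generic point of $Z$ and that $\Delta$ is $\theta$-isolated along $Z$. Then, for every ample divisor $H$ on $X$,
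\[\bigl(\nu^*(K_X+\Delta)-K_{Z^\nu}\bigr)\cdot H^{d-1}\ \geq\ 2(1-\theta)\,\delta_Z\cdot H^{d-1}.\]
\end{theorem}

\begin{theorem}\label{curves}
Let $n\geq3$ and let $W\subseteq X$ be a generically Gorenstein curve. Let $\Delta$ be an effective $\Q$-divisor that is $\theta$-isolated along $W$. Suppose that, for every $i$, we have $\Delta\cdot Z_i\geq0$ and $\cJ(\Delta)\subseteq\cI_W$ at $\eta_i$. Put
\[d_i=(K_X+\Delta)\cdot Z_i-\deg K_{Z_i^\nu}.\]
Then $d_i\geq0$ and
\[2p_a(W)-2\leq(K_X+\Delta)\cdot W+\frac{\theta}{1-\theta}\sum_im_id_i.\]
\end{theorem}

The proof uses the following two results.

\begin{prop}[{\cite[Theorem 1.1]{OX}}]\label{lcmod}
Let $B$ be a $\Q$-divisor on $X$ with coefficients in $[0,1]$. There is a projective birational morphism $\mu:Y\to X$ from a normal variety with the following property. If $B_Y$ is the sum of the strict transform of $B$ and the reduced exceptional divisor, then $(Y,B_Y)$ is log canonical and $K_Y+B_Y$ is $\mu$-ample.
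\end{prop}

\begin{prop}\label{semipos}
Let $(E,\Gamma)$ be a projective log canonical pair, with $\Gamma$ an effective $\Q$-divisor, and let $g:E\to C$ be a surjection onto a smooth projective curve. If $K_E+\Gamma$ is $g$-ample, then $K_E+\Gamma-g^*K_C$ is nef.
\end{prop}

\begin{proof}
For sufficiently divisible $k$, the sheaf $g_*\cO_E(k(K_E+\Gamma))\otimes\omega_C^{-k}$ is weakly positive by \cite[Theorem 1.1]{Fujino}. A weakly positive vector bundle on a curve is nef. For large divisible $k$, its pull-back surjects onto $\cO_E(k(K_E+\Gamma-g^*K_C))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{curves}]
Put $T=\theta^{-1}>1$. We construct an ideal that satisfies the hypotheses of Theorem \ref{ideal}.

\emph{Step 1: the ideal.} Let $B$ be obtained from $T\Delta$ by deleting the components that contain none of the $Z_i$. Then $B=T\Delta$ near each $\eta_i$, and $B\cdot Z_i\leq T\Delta\cdot Z_i$. Let $U$ be an open set as in the definition of $\theta$-isolation. Since $n\geq3$, every component of $B$ meets $U\setminus W$, so the coefficients of $B$ are at most one. Take $\mu:Y\to X$ as in Proposition \ref{lcmod} and write
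\[K_Y+B_Y=\mu^*(K_X+B)-G.\]
The $\Q$-divisor $G$ is exceptional and $-G$ is $\mu$-ample. By the negativity lemma, $G\geq0$. Over the locus where $(X,B)$ is log canonical we also have $G\leq0$. So $\mu(\Supp G)\cap U$ is contained in $W$.

For a sufficiently divisible integer $r>0$, put $\fa=\mu_*\cO_Y(-rG)$. Then $\mu$ is the blow-up of $\fa$, we have $\fa\cO_Y=\cO_Y(-rG)$, and the zero locus of $\fa$ is $\mu(\Supp G)$.

\emph{Step 2: its multiplier ideal.} Put $c=1/(r(T-1))$. Let $v$ be a divisorial valuation whose center contains $\eta_i$. Its log discrepancy for $(Y,B_Y)$ is $a(v)-Tv(\Delta)+v(G)$, and this is nonnegative. Therefore, if $v(\Delta)\geq a(v)$, then
\[c\,v(\fa)=\frac{v(G)}{T-1}\geq\frac{Tv(\Delta)-a(v)}{T-1}\geq v(\Delta).\]
If $v(\Delta)<a(v)$, then (\ref{valuative}) holds for every germ. It follows that
\[\cJ(\fa^c)\subseteq\cJ(\Delta)\subseteq\cI_W\quad\text{at }\eta_i.\]
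In particular $\fa$ vanishes along $Z_i$. By Step 1, $Z_i$ is an irreducible component of the zero locus of $\fa$.

\emph{Step 3: its negativity.} Let $C\subseteq Y$ be an integral curve with $\mu(C)=Z_i$. Then $C$ lies in a prime component $E_0$ of $G$. The image $\mu(E_0)$ is irreducible, contains $Z_i$, and lies in the zero locus of $\fa$. Hence it equals $Z_i$.

Let $E$ be the normalization of $E_0$ and let $g:E\to Z_i^\nu$ be the induced morphism. The coefficient of $E_0$ in $B_Y$ is one. By divisorial adjunction \cite[Section 4.1]{Kollar}, we have $(K_Y+B_Y)|_E\sim_\Q K_E+\Gamma$ with $\Gamma\geq0$ and $(E,\Gamma)$ log canonical. This class is $g$-ample. Apply Proposition \ref{semipos} and intersect with a curve in $E$ lying over $C$. We get
\[(K_Y+B_Y)\cdot C\geq\deg(C/Z_i)\,\deg K_{Z_i^\nu}.\]
Consequently
\begin{align*}
G\cdot C&\leq\deg(C/Z_i)\bigl((K_X+B)\cdot Z_i-\deg K_{Z_i^\nu}\bigr)\\
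&\leq\deg(C/Z_i)\bigl(d_i+(T-1)\Delta\cdot Z_i\bigr).
\end{align*}

\emph{Step 4: conclusion.} Put $d_i^+=\max(d_i,0)$. Theorem \ref{ideal} applies with $\lambda_i=r\bigl(d_i^++(T-1)\Delta\cdot Z_i\bigr)$. Since $1/(T-1)=\theta/(1-\theta)$, it gives
\begin{equation}\label{plus}
2p_a(W)-2\leq(K_X+\Delta)\cdot W+\frac{\theta}{1-\theta}\sum_im_id_i^+.
\end{equation}
The hypotheses also hold for the reduced curve $Z_i$ in place of $W$. If $d_i$ were negative, then (\ref{plus}) for $Z_i$ would give $\deg K_{Z_i^\nu}\leq2p_a(Z_i)-2\leq(K_X+\Delta)\cdot Z_i$, a contradiction. So $d_i^+=d_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose first that $d=1$. Since $(X,\Delta)$ is not klt at the generic point of $Z$, we have $\cJ(\Delta)\subseteq\cI_Z$ there. Apply Theorem \ref{curves} to $W=Z$ and subtract $\deg K_{Z^\nu}$ from both sides. This gives
\[2\deg\delta_Z\leq d_1+\frac{\theta}{1-\theta}\,d_1=\frac{d_1}{1-\theta},\]
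which is the assertion.

In general we may assume that $H$ is very ample. Let $X'$ be the intersection of $d-1$ general members of $|H|$, and put $Z'=Z\cap X'$ and $\Delta'=\Delta|_{X'}$. Then $X'$ is smooth of dimension at least $3$, and $Z'$ is an integral curve with $\Delta'\cdot Z'\geq0$. Bertini's theorem on a log resolution of $\Delta$ shows that $(X',\Delta')$ is not klt along $Z'$ and that $\Delta'$ is $\theta$-isolated along $Z'$.

The curve $\nu^{-1}(Z')$ is smooth, lies in the smooth locus of $Z^\nu$, and is the normalization of $Z'$. Restricting $\nu_*\cO_{Z^\nu}/\cO_Z$ to $X'$ shows that $\deg\delta_{Z'}=\delta_Z\cdot H^{d-1}$. Adjunction on $X$ and on $Z^\nu$ gives
\[(K_{X'}+\Delta')\cdot Z'-\deg K_{(Z')^\nu}=\bigl(\nu^*(K_X+\Delta)-K_{Z^\nu}\bigr)\cdot H^{d-1}.\]
So the case $d=1$ applies.
\end{proof}

\section{Corollaries}

\begin{corollary}[Subadjunction for base loci]\label{mobile}
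Let $A$ be a nef line bundle and let $\fa$ be a nonzero ideal such that $\fa\otimes A$ is globally generated. Let $Z$ be a component of the zero locus of $\fa$, of dimension $d\geq1$ and codimension at least $2$. Let $c$ be the log canonical threshold of $\fa$ at the generic point of $Z$. Then, for every ample $H$,
\[\bigl(\nu^*(K_X+cA)-K_{Z^\nu}\bigr)\cdot H^{d-1}\ \geq\ 2\,\delta_Z\cdot H^{d-1}.\]
\end{corollary}

\begin{proof}
Apply Theorem \ref{main} to the divisors $\Delta\sim_\Q cA$ of Example \ref{general}, and let $N$ tend to infinity.
\end{proof}

\begin{example}
Let $Z$ be an integral complete intersection of $c$ members of $|A|$, and take $\fa=\cI_Z$. Then $\omega_Z$ is the restriction of $K_X+cA$. As $Z$ is Gorenstein, the conductor divisor on $Z^\nu$ pushes forward to $2\delta_Z$. So equality holds in Corollary \ref{mobile}.
\end{example}

\begin{example}\label{hesse}
The term in $\theta$ cannot be omitted from Theorem \ref{curves}. On $\bP^3$, with coordinates $x,y,z,w$, let $\Delta$ be $\frac23$ of the divisor
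\[(x^3-y^3)(y^3-z^3)(z^3-x^3)=0.\]
These nine planes meet along twelve lines through $[0:0:0:1]$, with three planes through each line. Let $W$ be the reduced union of the lines. Each line is a generically exceptional log canonical center of $\Delta$, and $\Delta$ is $\frac23$-isolated along $W$. We have $(K_{\bP^3}+\Delta)\cdot W=24$.

The curve $W$ is a cone over twelve points of $\bP^2$. If $h$ is their Hilbert function, then the $\delta$-invariant of the vertex is
\[\sum_{j\geq0}(12-h(j))\geq11+9+6+2=28.\]
Hence $2p_a(W)-2\geq56-24=32>24$.
\end{example}

We say that a line bundle $M$ \emph{separates} a finite subscheme $\xi$ if $H^0(X,M)\to H^0(\xi,M|_\xi)$ is surjective. The following lemma is a form of \cite[Theorem 1.1]{CFHR}; we recall the argument.

\begin{lemma}\label{adjunction}
Let $\cJ\subseteq\cI_\xi$ be an ideal whose zero scheme $\Sigma$ has dimension at most one, and suppose that $H^1(X,M\otimes\cJ)=0$. If $M$ does not separate $\xi$, then there is a generically Gorenstein curve $W\subseteq\Sigma$ with
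\[M\cdot W\leq2p_a(W)-2+\len(\xi\cap W).\]
\end{lemma}

\begin{proof}
All sections of $M$ on $\Sigma$ lift to $X$, so $H^1(\Sigma,\cI_\xi\cO_\Sigma\otimes M)\neq0$. This group does not change if we divide $\cO_\Sigma$ by its largest subsheaf of finite length. So we may assume that $\Sigma$ is a curve. Serre duality gives a nonzero map $\cI_\xi\cO_\Sigma\otimes M\to\omega_\Sigma$. Let $\cG$ be its image, and let $W$ be the curve defined by the annihilator of $\cG$. Then $\cG\subseteq\omega_W$.

At each generic point of $W$, the module $\cG$ is cyclic, hence isomorphic to $\cO_W$. It has the same length as $\omega_W$ there, so the two are equal. Thus $W$ is generically Gorenstein and $\chi(\cG)\leq\chi(\omega_W)=-\chi(\cO_W)$.

The sheaves $\cG$ and $\cI_\xi\cO_W\otimes M$ are quotients of $\cI_\xi\cO_\Sigma\otimes M$ that have no nonzero subsheaves of finite length and agree at the generic points of $\Sigma$. So they coincide, and
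\[\chi(\cG)=M\cdot W+\chi(\cO_W)-\len(\xi\cap W).\qedhere\]
\end{proof}

\begin{corollary}[Reider's inequality]\label{reider}
Let $L$ be a line bundle and let $\xi$ be a finite subscheme that is not separated by $K_X+L$.
\begin{enumerate}
\item Let $A$ be a nef line bundle. Let $\fa$ be an ideal with zero locus of dimension at most one such that $\fa\otimes A$ is globally generated. Suppose that, for some rational $c>0$, we have $\cJ(\fa^c)\subseteq\cI_\xi$ and $L-cA$ is nef and big. Then there is a curve $W$ with
\[(L-cA)\cdot W\leq\len(\xi\cap W).\]
\item Let $n\geq3$ and let $\Delta$ be an effective nef $\Q$-divisor such that $\cJ(\Delta)\subseteq\cI_\xi$ and $L-\Delta$ is nef and big. Suppose that, for some rational $0<\theta<1$, the pair $(X,\theta^{-1}\Delta)$ is log canonical outside a closed set of dimension at most one. Then there is a curve $W$ with
\[(L-\Delta)\cdot W\leq\len(\xi\cap W)+\frac{\theta}{1-\theta}\sum_im_i\bigl((K_X+\Delta)\cdot Z_i-\deg K_{Z_i^\nu}\bigr).\]
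\end{enumerate}
\end{corollary}

\begin{proof}
Let $\cJ$ be $\cJ(\fa^c)$ in case (1) and $\cJ(\Delta)$ in case (2). Its zero scheme has dimension at most one. By Nadel vanishing \cite[Section 9.4]{Lazarsfeld}, Lemma \ref{adjunction} applies with $M=K_X+L$. Bound the genus of the resulting curve by (\ref{basecurve}) in case (1), and by Theorem \ref{curves} in case (2).
\end{proof}

\begin{example}
Part (1) is sharp for every $n$ and every length $\ell$. Let $\fa$ be the ideal of a line $W\subseteq\bP^n$, and take $A=\cO(1)$ and $c=n-1$, so that $\cJ(\fa^c)=\cI_W$. Let $\xi\subseteq W$ have length $\ell$ and let $L=\cO(n+\ell-1)$. Then $K_{\bP^n}+L=\cO(\ell-2)$ does not separate $\xi$, and $(L-cA)\cdot W=\ell$.
\end{example}

The usual criterion by Seshadri constants asks for sections that vanish to high order at a point and have an isolated common zero there. The last corollary allows a curve of common zeros, with arbitrary singularities.

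\begin{corollary}\label{fujita}
Let $L$ be an ample line bundle and let $x\in X$. Suppose that, for some positive integers $j$ and $r$, the sections of $rL$ vanishing to order at least $j$ at $x$ have a common zero locus of dimension at most one. Then $K_X+mL$ separates every subscheme of length $\ell$ supported at $x$ whenever
\[m>\frac rj\,(n+\ell-1)+\ell.\]
In particular, if $j\geq r$, then $K_X+mL$ separates tangent vectors at $x$ for all $m\geq n+4$.
\end{corollary}

\begin{proof}
Let $\fa\subseteq\mathfrak m_x^j$ be the base ideal of these sections and put $c=(n+\ell-1)/j$. For a subscheme $\xi$ of length $\ell$ supported at $x$,
\[\cJ(\fa^c)\subseteq\cJ(\mathfrak m_x^{n+\ell-1})=\mathfrak m_x^\ell\subseteq\cI_\xi.\]
If $K_X+mL$ did not separate $\xi$, then Corollary \ref{reider}(1) would give a curve $W$ with $(m-cr)\,L\cdot W\leq\ell$. This is impossible, since $m-cr>\ell$ and $L\cdot W\geq1$.
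\end{proof}

\end{document}
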